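\documentclass{article}
\usepackage{algorithm,algorithmic}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LN}{\lambda_{new}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Near-Ramanujan Group-based Lifts of Exponential Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelling the edges of an $n$-vertex $d$-regular graph $G$ by elements of a group $\Gamma$ of order $k$ defines a lift of $G$ on which $\Gamma$ acts freely. Let $\lambda$ bound the nontrivial eigenvalues of $G$ in magnitude. Agarwal, Chandrasekaran, Kolla and Madan proved that for cyclic $\Gamma$, random labels and $\sqrt d\le\lambda\le d/\log d$, the new eigenvalues are at most $\lambda+\Oh(\sqrt d)$ in magnitude with probability $1-ke^{-\Omega(n/d^2)}$. We prove the following.
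\begin{enumerate}
\item For every $\epsilon>0$ the new eigenvalues are at most $\lambda+\epsilon$ in magnitude with probability $1-ke^{-cn}$, where $c=c(d,\epsilon)>0$. This holds for every $G$ if $\Gamma$ is nilpotent, and for every $\Gamma$ if $G$ is Ramanujan or has few short cycles. For abelian groups of any order up to $e^{\Omega(n)}$, such a lift can be found in deterministic polynomial time. Near-Ramanujan abelian lifts were known up to order $\exp(n^{\delta})$, and our result answers a question of Jeronimo, Mittal, O'Donnell, Paredes and Tulsiani.
\item For every group and every $\lambda\ge\sqrt d$, the bound $\lambda+\Oh(\sqrt d)$ holds with probability $1-nke^{-n/d^{3/2}}$.
\item For every fixed $\eta>0$, a Ramanujan graph has abelian lifts with nontrivial eigenvalues $\Oh(\sqrt d)$ up to order $\exp(n/d^{\eta})$, and has none beyond order $\exp(\Oh(n))$. The gap between the two exponents was previously a factor of $d^3$.
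\end{enumerate}
\end{abstract}

\section{Introduction}

Several applications of expander graphs call for a large group of symmetries along with a large spectral gap. For example, the quantum codes of almost linear distance of Panteleev and Kalachev \cite{PK22} are built from expanders on which a cyclic group acts freely with only logarithmically many orbits. This paper asks how much expansion has to be given up for such symmetry.

We measure the expansion of a $d$-regular graph $G$ by $\lambda(G)$, the largest magnitude of a nontrivial adjacency eigenvalue. Large graphs have $\lambda(G)\ge 2\sqrt{d-1}-o(1)$ by the Alon--Boppana bound \cite{Nil91}. A graph is \emph{Ramanujan} if $\lambda(G)\le2\sqrt{d-1}$ \cite{LPS88}. It is \emph{near-Ramanujan} if $\lambda(G)\le 2\sqrt{d-1}+\epsilon$ for a small $\epsilon$, and \emph{almost Ramanujan} if $\lambda(G)=\Oh(\sqrt d)$.

A $k$-lift of an $n$-vertex graph $G$ has a fiber of $k$ vertices over each vertex of $G$ and a perfect matching over each edge. It keeps the $n$ eigenvalues of $G$, and we write $\LN$ for the largest magnitude among the others. The study of $\LN$ for uniformly random matchings was begun by Friedman \cite{Fri03}. For a fixed base graph and $k\to\infty$, Puder \cite{Pud15} came within an additive constant of $2\sqrt{d-1}$, and Bordenave and Collins \cite{BC19} obtained the sharp bound. Brailovskaya and van Handel \cite{BvH24} treated degrees that grow at least polylogarithmically in the size of the lift.

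At the other extreme are the $2$-lifts of Bilu and Linial \cite{BL06}. Marcus, Spielman and Srivastava \cite{MSS15} showed that every bipartite $G$ has a $2$-lift with $\LN\le2\sqrt{d-1}$. This was extended to $k$-lifts in \cite{HPS18} and recently made algorithmic in \cite{JSS26}. It fails for some non-bipartite graphs \cite{Xu26}. Mohanty, O'Donnell and Paredes \cite{MOP20} proved that a random $2$-lift has $\LN\le 2\sqrt{d-1}+o(1)$, whatever the value of $\lambda(G)$, provided that for some radius $r\gg(\log\log n)^2$ no ball of radius $r$ contains two cycles.

Lifts with a large symmetry group were studied by Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM19}, who drew the matchings from a cyclic group of order $k$. Their main theorem assumes $\lambda\ge\max(\lambda(G),\sqrt d)$ and $d\le\sqrt{n/(3\ln n)}$. It states that with probability $1-ke^{-\Omega(n/d^2)}$ one has $\LN=\Oh(\lambda)$, and $\LN\le\lambda+\Oh(\sqrt d)$ if $\lambda\le d/\log d$. They also showed that no abelian lift of order $2^{\Omega(nd)}$ is almost Ramanujan.

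Jeronimo, Mittal, O'Donnell, Paredes and Tulsiani \cite{JMOPT22} then constructed near-Ramanujan abelian lifts of suitable base graphs in polynomial time for $k\le\exp(n^{\delta})$, where $\delta=\delta(d,\epsilon)$ is small. In time polynomial in $e^n$ and $k$ they obtained the bound $\Oh(\sqrt d\log d)$ for $k\le\exp(\Theta(n/\sqrt d))$, and $\Oh(d^{(2+a)/3}\log d)$ for $k=\exp(\Theta(nd^{a}))$ with $-1/2\le a<1$. They asked whether the near-Ramanujan bound extends beyond the subexponential range, and whether the orders between $\exp(n^{\delta})$ and $\exp(\Theta(n))$ can be derandomized \cite[Further Directions, item 3]{JMOPT22}.

\subsection{Our Results}
We answer both questions affirmatively. Most of our results hold for arbitrary transitive group actions.

\begin{definition}[$(\Gamma,X)$-lift]
Let a finite group $\Gamma$ act transitively on a set $X$ of size $k\ge2$. A \emph{signing} of $G=(V,E)$ gives each ordered pair $(u,v)$ of adjacent vertices a label $s(u,v)\in\Gamma$, with $s(v,u)=s(u,v)^{-1}$. The corresponding \emph{$(\Gamma,X)$-lift}, of \emph{order} $k$, is the graph on $V\times X$ that joins $(v,x)$ to $(u,s(u,v)\cdot x)$. In a \emph{random} lift the labels of different edges are independent and uniform. When $\Gamma$ acts on itself by left multiplication, we speak of a \emph{$\Gamma$-lift}.
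\end{definition}

The shift $k$-lifts of \cite{ACKM19} are the $\Z/k\Z$-lifts, and ordinary $k$-lifts come from the symmetric group acting on $k$ points. Our main theorem replaces the additive loss $\Oh(\sqrt d)$ by an arbitrarily small constant.

\begin{theorem}\label{thm:main}
For every $d\ge3$ and $\epsilon\in(0,1]$ there are $c>0$ and $r\ge 1$ with the following property. Let $G$ be a $d$-regular $n$-vertex graph, let $\lambda=\lambda(G)$, and let $H$ be a random $(\Gamma,X)$-lift of $G$ of order $k$. Suppose that
\begin{enumerate}
\item[(i)] $\Gamma$ is nilpotent (for instance, abelian), or
\item[(ii)] at most $cn$ vertices of $G$ lie on cycles of length at most $r$.
\end{enumerate}
Then
\[ \LN\le\lambda+\epsilon \]
with probability at least $1-ke^{-cn}$. Moreover, for every integer $1\le p\le cn$, the sum $\Phi_p$ of the $2p$-th powers of the new eigenvalues satisfies $\E\,\Phi_p\le nk(\lambda+\epsilon/2)^{2p}$.
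\end{theorem}

Case (i) assumes nothing about the cycles of $G$. Case (ii) holds automatically for large graphs close to the Ramanujan bound, by a theorem of Ab\'ert, Glasner and Vir\'ag \cite{AGV16}. This gives a statement for all groups.

\begin{corollary}\label{cor:ram}
For every $d\ge3$ and $\epsilon\in(0,1]$ there is $c>0$ with the following property. Let $G$ be a $d$-regular $n$-vertex graph with $\lambda(G)\le2\sqrt{d-1}+c$, and let $\Gamma$ be any finite group. A random $(\Gamma,X)$-lift $H$ of order $k$ satisfies $\lambda(H)\le 2\sqrt{d-1}+\epsilon$ with probability at least $1-ke^{-cn}$.
\end{corollary}

\paragraph{Remark 1.}
Alon \cite{Alo21} constructs, for all $d\ge3$ and $\epsilon>0$ and all sufficiently large $n$ with $nd$ even, a $d$-regular $n$-vertex graph with $\lambda(G)\le2\sqrt{d-1}+\epsilon$ in deterministic polynomial time. Hence \emph{every} finite group $\Gamma$ acts freely on some near-Ramanujan $d$-regular graph with $\Oh_{d,\epsilon}(\log|\Gamma|)$ vertex orbits. The value $2\sqrt{d-1}$ is optimal by the Alon--Boppana bound. For abelian groups the number of orbits is optimal up to the constant (Section \ref{sec:no}).

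\medskip
The constant that we obtain in Theorem \ref{thm:main} is very small, namely $c=d^{-\Oh((d/\epsilon)\log(d/\epsilon))}$. The next theorem gives up the sharp eigenvalue bound for a good dependence on $d$. It needs neither (i) nor (ii).

\begin{theorem}\label{thm:uniform}
Let $G$ be a $d$-regular $n$-vertex graph with $\lambda(G)\le\lambda$, where $d\ge3$ and $\sqrt d\le\lambda\le d$. Let $H$ be a random $(\Gamma,X)$-lift of $G$ of order $k$.
\begin{enumerate}
\item With probability at least $1-nke^{-n/d^{3/2}}$,
\[ \LN\le\lambda+625\sqrt d. \]
\item For all integers $h,p\ge1$, with probability at least $1-nke^{-p}$,
\[ \LN\le 64h\lambda+144\,d^{\,2^{-h}}\sqrt{pd/n}. \]
\end{enumerate}
\end{theorem}

\paragraph{Remark 2.}
When $d\le\sqrt{n/(3\ln n)}$, the failure probability in part 1 is at most $ke^{-2n/(3d^{3/2})}$. So part 1 contains both assertions of the main theorem of \cite{ACKM19}. It has a larger exponent, it allows any group, and it drops the condition $\lambda\le d/\log d$.

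\medskip
Part 2 is nearly matched by the following obstruction.

\begin{theorem}\label{thm:no}
Let $G$ be a $d$-regular $n$-vertex graph and let $1\le t<d/2$. If $\Gamma$ is abelian of order $k\ge\exp(15nt^2/d)$, then every $\Gamma$-lift of $G$ has $\LN>t$.
\end{theorem}

\paragraph{Remark 3.}
Let $G$ be Ramanujan and $\Gamma$ abelian, and take $p=\lceil2\ln(nk)\rceil$ in part 2 of Theorem \ref{thm:uniform}. For $0<\eta\le1/2$, the choice $h=\lceil\log(2/\eta)\rceil$ gives $\LN=\Oh(\log(1/\eta)\sqrt d)$ whenever $k\le\exp(n/d^{\eta})$. By Theorem \ref{thm:no}, $\LN=\Oh(\sqrt d)$ forces $k\le\exp(\Oh(n))$ for large $d$. The factor $d^3$ between the exponents in \cite{ACKM19} thus becomes $d^{\eta}$.

The choice $h=\lceil\log\log d\rceil$ leaves no gap at slightly larger orders. If $d\ge16$ and $n(\log\log d)^2\le\ln k\le nd$, then the best $\Gamma$-lift, and with high probability a random one, has
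\[ \LN=\Theta\Big(\sqrt{d\ln k/n}\Big). \]
For $k=\exp(nd^a)$ with $0<a<1$ this is $\Theta(d^{(1+a)/2})$, against $\Oh(d^{(2+a)/3}\log d)$ in \cite{JMOPT22}.

\medskip
Finally, the moment bound in Theorem \ref{thm:main} can be derandomized for abelian groups.

\begin{theorem}\label{thm:algo}
For every $d\ge3$ and $\epsilon\in(0,1]$ there are $c'>0$ and a deterministic algorithm with the following guarantee. Given a $d$-regular $n$-vertex graph $G$ and the multiplication table of an abelian group $\Gamma$ of order $2\le k\le e^{c'n}$, it outputs a $\Gamma$-lift of $G$ with $\LN\le\lambda(G)+\epsilon$ in time $(nk)^{\Oh(d\log d/\epsilon)}$.
\end{theorem}

With the base graphs of \cite{Alo21}, this gives explicit near-Ramanujan abelian lifts of every order up to $e^{c'n}$.

\begin{algorithm}[htb]
\caption{Polynomial time construction of an expanding abelian lift}\label{alg}
\begin{algorithmic}[1]
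\STATE Set $p=\lceil (d+1)\ln(nk)/\epsilon\rceil$ and list the closed walks of length $2p$ in $G$.
\STATE Label the edges one at a time. Give each edge a label that minimizes the conditional expectation of $\Phi_p$, the remaining labels being uniform and independent.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Run Algorithm \ref{alg}, and write $\lambda=\lambda(G)$. The hypothesis forces $n\ge(\ln2)/c'$. So for small enough $c'$ we have $p\le cn$, with $c$ as in Theorem \ref{thm:main}. The conditional expectation never increases, and $\lambda+\epsilon\le d+1$. Hence the output satisfies
\[ \LN^{2p}\le\Phi_p\le nk(\lambda+\epsilon/2)^{2p}\le nk\,e^{-p\epsilon/(d+1)}(\lambda+\epsilon)^{2p}\le(\lambda+\epsilon)^{2p}. \]

For the running time, let $s(w)$ be the product of the labels along a walk $w$. Counting closed walks in the lift and in $G$ gives $\Phi_p=\sum_w(k\cdot\mathbf 1[s(w)=1]-1)$, where $w$ ranges over the at most $nd^{2p}$ closed walks of length $2p$ in $G$. Orient the edges. Since $\Gamma$ is abelian, $s(w)=\prod_e s(e)^{a_e}$, where $a_e$ is the net number of times that $w$ crosses $e$. The conditional law of $s(w)$ is therefore a convolution of at most $2p$ explicit distributions on $\Gamma$. It can be computed exactly in time polynomial in $k$ and $p$.
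\end{proof}

\paragraph{Remark 4.}
We do not know whether the bound $\lambda+\epsilon$ holds when both (i) and (ii) fail, whether one can take $\eta=0$ in Remark 3, or whether Theorem \ref{thm:algo} extends to non-abelian groups.

\medskip
\noindent{\bf Organization.}
Section \ref{sec:prelims} collects notation and facts about expanders. Section \ref{sec:lifts} reduces the moments of a random lift to the norm of a deterministic operator. Section \ref{sec:no} proves Theorem \ref{thm:no}. Section \ref{sec:overview} explains the idea behind Theorem \ref{thm:main} and derives it from two lemmas, which are proved in Section \ref{sec:anchor}. Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
Throughout, $G=(V,E)$ is a simple $d$-regular graph on $n$ vertices with adjacency matrix $A$. Its trivial eigenvalues are one copy of $d$ and, if $G$ is bipartite, one copy of $-d$. The number $\lambda$ always satisfies $\lambda\ge\lambda(G)$. Distances are measured in $G$, and $\sum_{(u,v)}$ runs over ordered pairs of adjacent vertices. For $S\subseteq V$, $e(S)$ is the number of edges inside $S$. For $F\subseteq E$, $\deg_F(v)$ is the number of edges of $F$ at $v$. We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $\log$ for the logarithm to base $2$.

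\subsection{Spectral Graph Theory Basics}
We use the expander mixing lemma in its form for vectors.

\begin{lemma}\label{lem:eml}
For nonnegative $x,y\in\R^V$,
\[ x^TAx\le\lambda\|x\|^2+\frac dn\|x\|_1^2\qquad\text{and}\qquad y^TAx\le\lambda\|x\|\|y\|+\frac{2d}n\|x\|_1\|y\|_1. \]
\end{lemma}
\begin{proof}
We have $A=\frac dn(\mathbf 1\mathbf 1^T-\sigma\sigma^T)+B$ with $\|B\|\le\lambda$. Here $\sigma$ is the $\pm1$ vector of a bipartition if $G$ is bipartite, and $\sigma=0$ otherwise.
\end{proof}

The next result is needed only for Corollary \ref{cor:ram}. Call a closed walk \emph{nontrivial} if it crosses some edge more often in one direction than in the other. Let $\gamma_j(G)$ be the number of nontrivial closed walks of length $j$, divided by $n$.

\begin{theorem}[{\cite[Theorem 1]{AGV16}}]\label{thm:agv}
For $d\ge3$ and $j\ge1$ there is $\nu=\nu(d,j)>0$ such that every connected $d$-regular graph on $n\ge d^7$ vertices satisfies
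\[ \frac{\lambda(G)}{2\sqrt{d-1}}\ge1+\frac{\gamma_j(G)}{\nu}-\Oh_d\Big(\frac{\log\log n}{\log n}\Big). \]
\end{theorem}

\section{Lifts}\label{sec:lifts}

\subsection{Spectrum of Lifts via Representation Theory}
For a signing $s$ and a unitary representation $\rho$ of $\Gamma$ on $\C^D$, let $A_s(\rho)$ be the Hermitian $nD\times nD$ matrix whose $(u,v)$ block is $\rho(s(u,v))$ if $uv\in E$ and $0$ otherwise. The following is standard \cite{MS95,ACKM19}.

\begin{lemma}\label{lem:spec}
There are nontrivial irreducible unitary representations $\rho_1,\rho_2,\dots$ of $\Gamma$, with dimensions summing to $k-1$, such that for every signing $s$ the new eigenvalues of the $(\Gamma,X)$-lift are the eigenvalues of the matrices $A_s(\rho_i)$. For a $\Gamma$-lift with $\Gamma$ abelian, the $\rho_i$ are all the nontrivial characters.
\end{lemma}
\begin{proof}
The lift has adjacency matrix $A_s(\pi)$, where $\pi$ is the permutation representation on $\C^X$. Decompose $\pi$ into irreducible representations. By transitivity the trivial one occurs exactly once, and it contributes $A$. The regular representation of an abelian group contains each character once.
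\end{proof}

\subsection{Moments via the Efron--Stein Decomposition}\label{sec:ES}
We treat the random matrix $A_s(\rho)$ as one deterministic operator, acting on vectors that are functions of $s$. This is the Fock space point of view. It was recently used for matrix concentration by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26}.

Fix a nontrivial irreducible unitary representation $\rho$ of dimension $D$. Replacing $\Gamma$ by $\rho(\Gamma)$ preserves nilpotency and the law of $A_s(\rho)$. So in the construction below we may and do assume that $\rho$ is faithful.

After orienting the edges, signings are the points of $\Gamma^E$. Let $\cL$ be the space of functions from signings to $\C^D$, with inner product $\E_s\ip{\phi(s)}{\psi(s)}$. For $e\in E$ let $\Av_e$ be the operator that averages over the label of $e$, and let $\Pi_e=I-\Av_e$. These are commuting orthogonal projections, and they give the Efron--Stein decomposition \cite{ES81}
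\[ \cL=\bigoplus_{F\subseteq E}\cL_F,\qquad \cL_F=\text{range of }\prod_{e\in F}\Pi_e\prod_{e\notin F}\Av_e. \]
A function in $\cL_F$ depends only on the labels of the edges in $F$.

Let $U_{uv}$ be the unitary operator on $\cL$ that multiplies by $\rho(s(u,v))$, so that $U_{vu}=U_{uv}^*$. It involves only the label of $uv$, and $\rho$ has mean zero over $\Gamma$. Hence
\begin{equation}\label{eq:U}
U_{uv}\Av_e=\Av_eU_{uv}\quad(e\ne uv),\qquad\qquad \Av_{uv}U_{uv}\Av_{uv}=0 .
\end{equation}
On $\cH=\bigoplus_{v\in V}\cL$ define, for each $Q\subseteq E$, a self-adjoint operator $T^Q$ by
\[ (T^Qf)_u=\sum_{v:\,uv\in E\setminus Q}U_{uv}f_v . \]
Then $T:=T^{\emptyset}$ is multiplication by $A_s(\rho)$.

A \emph{state} is a pair $(v,F)$ with $v\in V$ and $F\subseteq E$. For $f\in\cH$ let $f_{v,F}$ be the component of $f_v$ in $\cL_F$. We say that $f$ is \emph{supported} on a set $\Omega$ of states if its other components vanish, and we write $P_\Omega$ for the orthogonal projection onto such vectors. By \eqref{eq:U}, the term $U_{uv}$ of $T$ takes the state $(v,F)$ only to states $(u,F')$ in which $F'$ agrees with $F$ away from the edge $uv$.

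\begin{lemma}\label{lem:small}
For every $Q\subseteq E$ we have $\|T^Q\|\le d$. If $f_v=0$ for all $v$ outside a set $K\subseteq V$, then
\[ |\ip{f}{T^Qf}|\le\Big(\lambda+\frac{d|K|}n\Big)\|f\|^2 . \]
\end{lemma}
\begin{proof}
Put $x_v=\|f_v\|$. Then $|\ip f{T^Qf}|\le x^TAx\le d\|f\|^2$. For the second assertion use Lemma \ref{lem:eml} and $\|x\|_1^2\le|K|\|x\|^2$.
\end{proof}

For $o\in V$ and a unit vector $z\in\C^D$, let $\xi_{o,z}\in\cH$ be the constant function $z$ at the vertex $o$ and zero at all other vertices. It is supported on the state $(o,\emptyset)$. Therefore $T^j\xi_{o,z}$ is supported on states with $|F|\le j$.

\begin{lemma}\label{lem:moment}
Let $p\ge1$ be an integer and $\mu>0$. Suppose that for every nontrivial irreducible $\rho$ and every $o\in V$ there is a set $\Omega$ of states such that $\|P_\Omega TP_\Omega\|\le\mu$ and all the vectors $T^j\xi_{o,z}$ with $0\le j\le p$ are supported on $\Omega$. Then a random $(\Gamma,X)$-lift of order $k$ satisfies
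\[ \E\,\Phi_p\le nk\mu^{2p}\qquad\text{and}\qquad\Pr(\LN>\theta)\le nk(\mu/\theta)^{2p}\quad\text{for all }\theta>0. \]
\end{lemma}
\begin{proof}
We have $T^p\xi_{o,z}=(P_\Omega TP_\Omega)^p\xi_{o,z}$. Letting $z$ run over an orthonormal basis of $\C^D$,
\[ \E\tr A_s(\rho)^{2p}=\sum_{o,z}\|T^p\xi_{o,z}\|^2\le nD\mu^{2p}. \]
Sum over the representations in Lemma \ref{lem:spec} and apply Markov's inequality.
\end{proof}

\section{No-expansion of Abelian Lifts}\label{sec:no}
The obstruction in \cite{ACKM19} comes from the diameter of the lift and involves all $nd/2$ labels. We use only the labels of a small subgraph with average degree above $2t$, and find a character that is nearly trivial on them.

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $m=\min(n,\lceil2tn/d\rceil+1)$. Since $tn/d\ge1$, we have $m\le4tn/d$. A uniformly random set of $m$ vertices spans on average
\[ m\cdot\frac{d(m-1)}{2(n-1)}>tm \]
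edges. So a smallest set $S$ with $e(S)>t|S|$ has $|S|\le m$. Also $|S|\ge4$, because $t\ge1$. Deleting a vertex of least degree from $S$ leaves at least $(1-2/|S|)e(S)\ge e(S)/2$ edges, and by minimality it leaves at most $t|S|$. Hence
\[ e(S)\le2t|S|\le 8nt^2/d . \]

Fix a signing $s$, orient the edges inside $S$, and cut the unit circle into six equal arcs. For each of the $k$ characters $\chi$ of $\Gamma$, record which arc contains $\chi(s(e))$ for every edge $e$ inside $S$. There are at most $6^{e(S)}<\exp(15nt^2/d)\le k$ possible records, so two distinct characters $\chi_1,\chi_2$ share one. The character $\chi=\chi_1\overline{\chi_2}$ is nontrivial, and $\operatorname{Re}\chi(s(e))\ge1/2$ for every edge $e$ inside $S$. Thus
\[ \mathbf 1_S^TA_s(\chi)\mathbf 1_S\ge e(S)>t\,\|\mathbf 1_S\|^2, \]
and Lemma \ref{lem:spec} gives $\LN>t$.
\end{proof}

The same argument with $S=V$ and $\ell\ge4$ arcs gives $\LN\ge d\cos(2\pi/\ell)$ when $k>\ell^{nd/2}$. So for every fixed $d\ge3$, abelian lifts with $\LN$ bounded away from $d$ have order $e^{\Oh(n)}$.

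\section{Expansion of Random Lifts: Overview}\label{sec:overview}
The proof in \cite{ACKM19} takes a union bound over discretized test vectors, and the proofs in \cite{MOP20,JMOPT22} count walks. We instead reduce everything to Lemma \ref{lem:small}, which gives the bound $\lambda+\epsilon$ for a vector that lives over a small set of vertices.

To make this reduction, delete a sparse random set $Q$ of edges. On average this changes the quadratic form of $T$ very little. The remaining operator $T^Q$ never changes $F\cap Q$, so it splits into blocks indexed by this set. Now suppose that in every relevant state $(v,F)$ many edges of $F$ are near $v$. Then one of them is likely to lie in $Q$. Each block therefore essentially lives over a neighborhood of its own set $F\cap Q$, and this neighborhood is small when $|F|\le cn$. The norm of a direct sum is the largest norm of a block, so the number of blocks plays no role. The set $F\cap Q$ acts like a fingerprint in the container method \cite{KW82}, except that fingerprints need not be counted.

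The following definition describes the states for which this works.

\begin{definition}[Anchored state]
Let $Z\subseteq V$ and let $r\ge1$ be an integer. A state $(v,F)$ is \emph{$(Z,r)$-anchored} if $v$ is within distance $r$ of $Z$, or at least $r$ edges of $F$ have an endpoint within distance $r$ of $v$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Let $o\in V$ and $r\ge1$. If $\Gamma$ is nilpotent, let $Z$ be any set containing $o$. Otherwise, let $Z$ be any set containing $o$ and all vertices on cycles of length at most $r$. Then every vector $T^j\xi_{o,z}$ is supported on $(Z,r)$-anchored states.
\end{lemma}

\begin{lemma}\label{lem:key}
Let $\Omega$ be the set of $(Z,r)$-anchored states $(v,F)$ with $|F|\le p$. For every $q\in(0,1)$,
\[ \|P_\Omega TP_\Omega\|\le\lambda+qd+2d(1-q)^{r/2}+\frac{d^{r+2}(2p+|Z|)}n . \]
\end{lemma}

We prove both lemmas in Section \ref{sec:anchor}. Here we deduce the main theorem from them.

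\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[ q=\frac\epsilon{8d},\qquad r=\Big\lceil\frac2q\ln\frac{16d}\epsilon\Big\rceil,\qquad c_0=\frac{\epsilon}{16d^{r+2}},\qquad c_1=\frac{c_0\epsilon}{8d}. \]
Choose $n_0\ge1/c_0$ such that $n\le e^{c_1n}$ for all $n\ge n_0$, and let $c=\min(c_1,(\ln2)/n_0)$. Note that $c\le c_0$.

Let $1\le p\le c_0n$ and $o\in V$. In case (i) take $Z=\{o\}$. In case (ii) let $Z$ consist of $o$ and the vertices on cycles of length at most $r$. In both cases $|Z|\le1+c_0n\le2c_0n$. By Lemma \ref{lem:anchor}, the set $\Omega$ of Lemma \ref{lem:key} supports $T^j\xi_{o,z}$ for $0\le j\le p$. By Lemma \ref{lem:key},
\[ \|P_\Omega TP_\Omega\|\le\lambda+\frac\epsilon8+\frac\epsilon8+\frac\epsilon4=\lambda+\frac\epsilon2 . \]
Lemma \ref{lem:moment} now gives the bound on $\E\,\Phi_p$.

If $n<n_0$, then $ke^{-cn}\ge1$ and the probability bound is empty. Otherwise take $p=\lfloor c_0n\rfloor\ge c_0n/2$. Since $\lambda+\epsilon\le2d$, Lemma \ref{lem:moment} gives
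\[ \Pr(\LN>\lambda+\epsilon)\le nk\Big(1-\frac{\epsilon}{4d}\Big)^{2p}\le nk\,e^{-2c_1n}\le ke^{-cn}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
Let $c_*$ and $r$ be the constants of Theorem \ref{thm:main} for $\epsilon/2$. Every cycle is a nontrivial closed walk, so at most $n\sum_{j\le r}j\gamma_j(G)$ vertices lie on cycles of length at most $r$. If $c$ is small enough, then $\lambda(G)<d$ and $G$ is connected. Theorem \ref{thm:agv} then shows that the number of such vertices is at most $c_*n$, provided that $c$ is small enough and $n\ge n_1(d,\epsilon)$.

Require also that $c\le\min(c_*,\epsilon/2,(\ln2)/n_1)$. For $n<n_1$ there is nothing to prove. For $n\ge n_1$ apply case (ii) of Theorem \ref{thm:main}, and use $\lambda(H)\le\max(\lambda(G),\LN)$.
\end{proof}

\section{Anchored States}\label{sec:anchor}

\subsection{Proof of Lemma \ref{lem:anchor}}
The proof uses the freedom to relabel each fiber, known as switching for signed graphs and as gauge invariance in physics.

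\begin{proof}
For a map $\alpha:V\to\Gamma$ put $s^\alpha(u,w)=\alpha(u)s(u,w)\alpha(w)^{-1}$. The matrix $A_{s^\alpha}(\rho)$ is the conjugate of $A_s(\rho)$ by the block diagonal matrix with blocks $\rho(\alpha(u))$. Let $f=T^j\xi_{o,z}$, so that $f_v(s)=(A_s(\rho)^j)_{vo}\,z$. If $\alpha(o)=1$, then $f_v(s^\alpha)=\rho(\alpha(v))f_v(s)$.

For fixed $\alpha$, the map $s\mapsto s^\alpha$ applies a bijection to each label separately. Composition with it therefore commutes with every $\Av_e$, as does multiplication by the constant matrix $\rho(\alpha(v))$. It follows that
\begin{equation}\label{eq:gauge}
f_{v,F}(s^\alpha)=\rho(\alpha(v))f_{v,F}(s)\qquad\text{for all $s$ and all $\alpha$ with $\alpha(o)=1$.}
\end{equation}

Suppose that $(v,F)$ is not anchored, and let $K$ be the connected component of $v$ in the graph $(V,F)$. If $K$ had at least $r$ edges, it would have a connected subgraph with exactly $r$ edges containing $v$, and the state would be anchored. So $K$ has fewer than $r$ edges. All its vertices are then within distance $r$ of $v$, so $K$ avoids $Z$. In particular $o\notin K$. We show that $f_{v,F}=0$. In both cases below, $\alpha=1$ outside $K$.

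\medskip\noindent Case 1: $\Gamma$ is nilpotent. Then $\Gamma$ has a central element $g\ne1$. As $\rho$ is faithful and irreducible, Schur's lemma gives $\rho(g)=\omega I$ with $\omega\ne1$. Let $\alpha=g$ on $K$. Each edge of $F$ has both or neither of its endpoints in $K$, so $s^\alpha$ agrees with $s$ on $F$. By \eqref{eq:gauge}, $f_{v,F}=\omega f_{v,F}$, and so $f_{v,F}=0$.

\medskip\noindent Case 2: $Z$ contains all vertices on cycles of length at most $r$. Then $K$ is a tree, which we root at $v$. Fix a signing $s$ and an element $g\in\Gamma$. Put $\alpha(v)=g$, and $\alpha(u)=s(u,w)\alpha(w)s(u,w)^{-1}$ whenever $u$ is a child of $w$. Again $s^\alpha$ agrees with $s$ on $F$, so \eqref{eq:gauge} gives $f_{v,F}(s)=\rho(g)f_{v,F}(s)$. This holds for every $g$, and $\rho$ has no nonzero invariant vector. Hence $f_{v,F}(s)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
\begin{proof}
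The operator $P_\Omega TP_\Omega$ is self-adjoint, so it suffices to bound $|\ip f{Tf}|$ for a fixed unit vector $f$ supported on $\Omega$. Let $Q$ contain each edge independently with probability $q$. Then $\E_QT^Q=(1-q)T$. Since $\|T\|\le d$,
\begin{equation}\label{eq:cut}
|\ip f{Tf}|\le qd+\E_Q|\ip f{T^Qf}| .
\end{equation}
For $J\subseteq E$, let $K_J$ be the set of vertices within distance $r$ of $Z$ or of an endpoint of an edge in $J$. A ball of radius $r$ has at most $d^{r+1}$ vertices, so $|K_J|\le d^{r+1}(2|J|+|Z|)$. Given $Q$, write $f=f'+f''$, where $f'$ collects the components $f_{v,F}$ with $v\in K_{F\cap Q}$ and $f''$ collects the rest.

\begin{claim}\label{claim:near}
For every $Q$, we have $|\ip{f'}{T^Qf'}|\le\lambda+d^{r+2}(2p+|Z|)/n$.
\end{claim}
\begin{proof}
For $J\subseteq Q$ let $f^J$ be the part of $f'$ on the states with $F\cap Q=J$. It vanishes unless $|J|\le p$, and it vanishes at all vertices outside $K_J$. By \eqref{eq:U}, the operator $T^Q$ does not change $F\cap Q$. Hence $\ip{f'}{T^Qf'}=\sum_J\ip{f^J}{T^Qf^J}$. Apply Lemma \ref{lem:small} to each term, and use $\sum_J\|f^J\|^2\le1$.
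\end{proof}

\begin{claim}\label{claim:far}
$\E_Q\|f''\|^2\le(1-q)^r$.
\end{claim}
\begin{proof}
We have $\E_Q\|f''\|^2=\sum_{(v,F)\in\Omega}\|f_{v,F}\|^2\Pr(v\notin K_{F\cap Q})$. If $v$ is within distance $r$ of $Z$, the probability is zero. Otherwise $F$ has $r$ edges with an endpoint within distance $r$ of $v$, and the event requires $Q$ to miss all of them.
\end{proof}

Finally,
\[ |\ip f{T^Qf}-\ip{f'}{T^Qf'}|=|\ip{f''}{T^Qf}+\ip{f'}{T^Qf''}|\le2d\|f''\| . \]
Claim \ref{claim:far} gives $\E_Q\|f''\|\le(1-q)^{r/2}$. Substituting this and Claim \ref{claim:near} into \eqref{eq:cut} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}
In this section $\sqrt d\le\lambda\le d$. Balls of large radius are now too expensive, so we work with the degrees of $F$ instead. By \eqref{eq:U} we have $T=C+N+C^*$, where
\[ (Cf)_u=\sum_{v:\,uv\in E}\Pi_{uv}U_{uv}\Av_{uv}f_v,\qquad (Nf)_u=\sum_{v:\,uv\in E}\Pi_{uv}U_{uv}\Pi_{uv}f_v . \]
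Thus $C$ moves along an edge outside $F$ and adds it to $F$, while $N$ moves along an edge of $F$ and leaves $F$ unchanged. Let $P$ be the projection onto the states with $|F|\le p$, and put $T_p=PTP$, $C_p=PCP$ and $N_p=PNP$. Any upper bound on $\|T_p\|$ that holds for all $\rho$ can serve as $\mu$ in Lemma \ref{lem:moment}.

We bound these operators in terms of
\[ R(p)=\max\Big\{\|W\|:\ W\in\R^{V\times V},\ \ 0\le W_{uv}\le A_{uv},\ \ \sum_{u,v}W_{uv}^2\le p\Big\}. \]
Up to constant factors, this is the parameter used by Lata{\l}a and \'Swi\k{a}tkowski \cite{LS22} for matrices with random signs. For $\Gamma=\Z/2\Z$, the moment bound that follows from the next lemma is due, up to constants, to Lata{\l}a \cite{Lat24}. Our proof is different and applies in every dimension $D$.

\begin{lemma}\label{lem:CN}
$\|N_p\|\le R(2p)$ and $\|C_p\|\le\sqrt d+R(4p)$.
\end{lemma}
\begin{proof}
The operator $N_p$ is a direct sum over the sets $F$ with $|F|\le p$. As in Lemma \ref{lem:small}, the norm of the summand for $F$ is at most the norm of the adjacency matrix of $(V,F)$. This is at most $R(2p)$.

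The operator $C$ takes a state $(v,F)$ to states $(u,F')$ with $uv\notin F$ and $F'=F\cup\{uv\}$. For each such move we have the following identity of functions on $V$:
\[ \deg_F+\mathbf 1_v=\deg_{F'}-\mathbf 1_u . \]
Group the input states by the left side and the output states by the right side. This writes $C_p$ as a sum of blocks with mutually orthogonal domains and mutually orthogonal ranges. The blocks are indexed by the common value $m:V\to\Z_{\ge0}$, which satisfies $\sum_um(u)\le2p$. It suffices to bound one block.

Let $f$ and $g$ be unit vectors supported on the input states and the output states of the block $m$, respectively. Put $x_v=\|f_v\|$ and $y_u=\|g_u\|$. Put $W_{uv}=\|\Pi_{uv}g_u\|/y_u$ if $uv\in E$ and $y_u\ne0$, and $W_{uv}=0$ otherwise. Then $0\le W_{uv}\le A_{uv}$ and $|\ip g{Cf}|\le y^TWx\le\|W\|$. Moreover,
\[ \sum_{v:\,uv\in E}\|\Pi_{uv}g_u\|^2=\sum_{F'}\deg_{F'}(u)\|g_{u,F'}\|^2=(m(u)+1)\,y_u^2, \]
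so $\sum_vW_{uv}^2\le m(u)+1$.

Split the rows of $W$ in two. For a row with $m(u)=0$ and any real vector $a$, the Cauchy--Schwarz inequality gives $(Wa)_u^2\le\sum_{v:\,uv\in E}a_v^2$. These rows therefore form a matrix of norm at most $\sqrt d$. In the other rows, the squares of the entries sum to at most $2\sum_um(u)\le4p$. They form a matrix of norm at most $R(4p)$.
\end{proof}

To estimate $R(p)$ we separate light and heavy pairs of coordinates, following Kahn and Szemer\'edi \cite{FKS89}. We handle the heavy pairs with the usual dyadic partition of a triangle into rectangles.

\begin{lemma}\label{lem:R}
For every integer $h\ge1$ and every $p>0$, we have $R(p)\le10h\lambda+12\,d^{\,2^{-h}}\sqrt{pd/n}$.
\end{lemma}
\begin{proof}
Let $W$ be as in the definition of $R(p)$, and let $x,y$ be nonnegative unit vectors with $\|W\|=y^TWx$. The unit vector $z$ given by $z_v^2=(x_v^2+y_v^2)/2$ satisfies $\|W\|\le2z^TWz$. Put
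\[ b=2d^{\,2^{-h}},\qquad L=2^{h-1},\qquad\kappa=\sqrt{d/(nbp)}, \]
so that $b\ge2$ and $b^L\ge\sqrt d$. For $i\in\Z$ let $V_i=\{v:\sqrt\kappa\, b^i<z_v\le\sqrt\kappa\, b^{i+1}\}$. For $I\subseteq\Z$ let $a_I$ be the norm of the restriction of $z$ to $\bigcup_{i\in I}V_i$, and write $a_i=a_{\{i\}}$. The \emph{contribution} of a pair $(i,j)$ is $\sum_{u\in V_i,v\in V_j}W_{uv}z_uz_v$. The pair is \emph{light} if $i+j<0$ and \emph{heavy} otherwise.

\medskip\noindent\emph{Light pairs.} We use $W_{uv}z_uz_v\le\kappa bW_{uv}^2+A_{uv}z_u^2z_v^2/(\kappa b)$. The restriction of $(z_v^2)_v$ to $V_i$ has $\ell_1$ norm $a_i^2$ and $\ell_2$ norm at most $\sqrt\kappa\,b^{i+1}a_i$. By Lemma \ref{lem:eml}, the light pairs contribute at most
\[ \kappa bp+\frac{2d}{n\kappa b}+\lambda\sum_{i+j<0}b^{i+j+1}a_ia_j\le\kappa bp+\frac d{n\kappa}+2\lambda . \]
The last step uses $\sum_{i+j=\ell}a_ia_j\le1$ for every $\ell$.

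\medskip\noindent\emph{Heavy pairs.} If $i\ge L$ and $j<0$, then $z_v\le z_u/\sqrt d$ for $u\in V_i$ and $v\in V_j$. These pairs and their transposes contribute at most $2\sum_{(u,v)}z_u^2/\sqrt d=2\sqrt d$.

We partition the other heavy pairs into rectangles $I\times J$, and we sort the rectangles into $2h-1$ families. Within a family the sets $I$ will be pairwise disjoint, and so will the sets $J$. The pairs with $i,j\ge0$ form one rectangle, which is a family by itself. For a remaining pair with $j<0$ put $j'=-1-j$. These pairs are exactly those with $0\le j'<i<L$. Write $i$ and $j'$ with $h-1$ binary digits. Fixing the first position at which they differ, and their common prefix before it, specifies a rectangle. The rectangles with the same position form a family. This gives $h-1$ families, and the pairs with $i<0$ give $h-1$ more in the same way.

On a heavy pair we have $z_uz_v>\kappa$, and hence $z_uz_v\le z_u^2z_v^2/\kappa$. By Lemma \ref{lem:eml}, a rectangle $I\times J$ contributes at most
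\[ \lambda a_Ia_J+\frac{2d}{n\kappa}a_I^2a_J^2 . \]
The first terms sum to at most $\lambda$ over each family, by the Cauchy--Schwarz inequality. The second terms sum to at most $2d/(n\kappa)$ over all the rectangles, because the rectangles are disjoint.

\medskip
Adding up, and using $\sqrt d\le\lambda$,
\[ z^TWz\le(2h+3)\lambda+\kappa bp+\frac{3d}{n\kappa}=(2h+3)\lambda+4\sqrt{bpd/n}. \]
The lemma follows since $2(2h+3)\le10h$ and $8\sqrt b\le12\,d^{\,2^{-h}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Lemmas \ref{lem:CN} and \ref{lem:R} give
\[ \|T_p\|\le2\sqrt d+3R(4p)\le32h\lambda+72\,d^{\,2^{-h}}\sqrt{pd/n}. \]
Part 2 follows from Lemma \ref{lem:moment}, with $\mu$ equal to the right side and $\theta=2\mu$.

For part 1 we may assume $n\ge d^{3/2}$, as the statement is otherwise empty. Put
\[ p=\lceil n\lambda/d^2\rceil\le2n\lambda/d^2,\qquad M=\lceil\lambda/\sqrt d\rceil\le2\lambda/\sqrt d . \]
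For a threshold $\tau\in\{M+1,\dots,2M\}$ let $S_\tau(F)=\{w\in V:\deg_F(w)\ge\tau\}$. For $S\subseteq V$ let $P_{\tau,S}$ be the projection onto the states with $|F|\le p$ and $S_\tau(F)=S$. Define
\[ Y_\tau=\sum_{S\subseteq V}P_{\tau,S}\,T\,P_{\tau,S}. \]
This is $T_p$ with all moves that change $S_\tau(F)$ removed. We need two claims, which are proved below.

\begin{claim}\label{claim:avg}
$\big\|T_p-\frac1M\sum_\tau Y_\tau\big\|\le270\sqrt d$.
\end{claim}

\begin{claim}\label{claim:block}
$\|Y_\tau\|\le\lambda+42\sqrt d$ for every $\tau$.
\end{claim}

Together they give $\|T_p\|\le\mu:=\lambda+312\sqrt d$. Let $\delta=\sqrt d/\lambda\le1$. Then $(1+\delta)\mu\le\lambda+625\sqrt d$. By Lemma \ref{lem:moment}, the probability that $\LN$ exceeds this value is at most
\[ nk(1+\delta)^{-2p}\le nk\,e^{-\delta p}\le nk\,e^{-n/d^{3/2}}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:avg}]
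Let $\Lambda_j$ be the projection onto the states $(v,F)$ with $\deg_F(v)=j$. The operator $N$ never changes $S_\tau(F)$. A move of $C$ from $(v,F)$ to $(u,F')$ changes it exactly when $\deg_F(v)=\tau-1$ or $\deg_{F'}(u)=\tau$. Hence $T_p-Y_\tau=B_\tau+B_\tau^*$, where
\[ B_\tau=\Lambda_\tau C_p+C_p\Lambda_{\tau-1}-\Lambda_\tau C_p\Lambda_{\tau-1}. \]
The projections $\Lambda_j$ are mutually orthogonal. So each of the three terms, summed over $\tau$, has norm at most $\|C_p\|$. The norm in the claim is therefore at most $6\|C_p\|/M$.

We have $pd/n\le2$. Lemma \ref{lem:CN} and Lemma \ref{lem:R} with $h=1$ give $\|C_p\|\le\sqrt d+10\lambda+12\sqrt{8d}\le45\lambda$. Since $M\ge\lambda/\sqrt d$, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:block}]
First let $f$ and $g$ be supported on states $(v,F)$ with $\deg_F(v)\le2M$. Then $\sum_{(u,v)}\|\Pi_{uv}f_v\|^2\le2M\|f\|^2$, and likewise for $g$. By \eqref{eq:U}, $U_{uv}=\Pi_{uv}U_{uv}+\Av_{uv}U_{uv}\Pi_{uv}$. The Cauchy--Schwarz inequality gives
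\begin{equation}\label{eq:low}
|\ip g{Tf}|\le\sum_{(u,v)}\big(\|\Pi_{uv}g_u\|\|f_v\|+\|g_u\|\|\Pi_{uv}f_v\|\big)\le\beta\|f\|\|g\|,\qquad\beta:=\sqrt{8dM}.
\end{equation}
Note that $\beta^2\le16\lambda\sqrt d$.

The operator $Y_\tau$ is a direct sum of self-adjoint blocks. It thus suffices to bound $|\ip f{Tf}|$ for a unit vector $f$ in the range of one $P_{\tau,S}$. For such an $S$ we have $|S|\le2p/M\le4n/d^{3/2}$. Write $f=f^{(0)}+f^{(1)}+f^{(2)}$, according to whether the vertex of the state lies in $S$, is at distance $1$ from $S$, or is neither.

At most $(d+1)|S|\le6n/\sqrt d$ vertices are of the first two kinds. So Lemma \ref{lem:small} applies to $f^{(0)}+f^{(1)}$ with the constant $\lambda'=\lambda+6\sqrt d$. Next, $\ip{f^{(0)}}{Tf^{(2)}}=0$. Finally, \eqref{eq:low} applies to $f^{(1)}$ and $f^{(2)}$, because $\deg_F(v)<\tau$ for $v\notin S$. With $\gamma=\|f^{(2)}\|\le1$ we obtain
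\[ |\ip f{Tf}|\le\lambda'(1-\gamma^2)+2\beta\gamma+\beta\gamma^2\le\lambda'+3\beta\gamma-\lambda\gamma^2\le\lambda'+\frac{9\beta^2}{4\lambda}\le\lambda+42\sqrt d.\qedhere \]
\end{proof}

\end{document}
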